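\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diag}{Diag}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\hat{\mathcal{C}}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\hU}{\widehat{\boldsymbol{U}}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\tK}{\widetilde{\boldsymbol{K}}}

\begin{document}

\title[Cyclic Monopoles and Affine Toda]
{Cyclic Monopoles and Affine Toda: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Braden's theorem that the Nahm data of
a charge $n$ monopole with an $n$-fold axis of symmetry can be brought
to Sutcliffe's affine Toda form. The required gauge is obtained by
applying one matrix repeatedly to one vector, and no theory of
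principal subalgebras or root systems is needed. We also give short
proofs that the direction and base point of the linear flow on the
Jacobian are pulled back from the Toda curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $SU(2)$ BPS monopole is a finite energy solution of the Bogomolny
equation $*F=D\Phi$ on $\mathbb{R}^3$. By work of Nahm \cite{nahm82}
and Hitchin \cite{hitchin82,hitchin83}, a monopole of charge $n$ may
be encoded either in a solution of Nahm's equations for three
$n\times n$ matrices or in a spectral curve $\hC$. The equations
linearize on the Jacobian of this curve, and Ercolani and Sinha
\cite{es89} described the flow using theta functions. The curve has
genus $(n-1)^2$ and obeys transcendental constraints, so explicit
examples have mostly been found by imposing symmetry, as in the work
of Hitchin, Manton and Murray \cite{hmm95}.

Our subject is monopoles of charge $n$ invariant under the cyclic
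group $\mathtt{C}_n$. Ward \cite{ward85} had obtained the open Toda
chain as a reduction of Nahm's equations, and Sutcliffe \cite{sut96}
gave an ansatz which has $\mathtt{C}_n$ symmetry and leads to the
affine chain. Braden \cite[Theorem 3.1]{braden11} proved that this
ansatz accounts for all such monopoles; he records that Hitchin had
treated charge $3$ in an unpublished note. Braden also showed that the
linear flow is pulled back from the hyperelliptic curve
$\hC/\mathtt{C}_n$. These results have since been applied in charge
$3$ \cite{bde10} and extended to dihedral symmetry \cite{bdh24}.

The symmetry provides a unitary matrix $g$ which compensates for the
rotation of the Nahm matrices. The proof in \cite{braden11} takes $g$
to be the image of the rotation in a representation and quotes from
\cite{hmm95} the resulting decomposition of $sl(n,\mathbb{C})$. It
then uses Kostant's work \cite{kostant} twice, to recognize a
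principal three-dimensional subalgebra and to find the action of $g$
on the root spaces. This yields complex Toda variables, which are made
real in a further step.

Here we do not need to know that $g$ comes from a representation. The
pole of the Nahm data shows that $Y=T_1+iT_2$ satisfies $Y^{n-1}\ne0$
at some point. We take an eigenvector $v$ of $g$ with $Y^{n-1}v\ne0$
and normalize the vectors
$$Y^{n-1}v,\ \ldots,\ Yv,\ v.$$
They form an orthonormal basis, and in this basis the Nahm data have
Toda form with real variables on the whole interval.

The device of moving an eigenvector with an operator satisfying
$gY=\omega Yg$ is an old one. It is Weyl's derivation of the clock and
shift matrices \cite[Chapter IV]{weyl}, and Simpson's method for Higgs
bundles fixed by a scaling \cite[\S4]{simpson}. Related reductions
have been made for cyclic Higgs bundles \cite{baraglia}, for cyclic
calorons \cite{cork} and for axially symmetric Nahm data \cite{cdlny}.
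Our contribution is the observation that this device and the condition
$Y^{n-1}\ne0$ suffice for Braden's theorem.

We recall the Nahm description in section 2 and prove the theorem in
section 3. Sections 4 and 5, on which that proof does not depend,
recover Braden's results on the direction and base point of the flow.
A short discussion follows.

\section{Monopoles}

Let $n\ge2$. Nahm data of charge $n$ are $n\times n$ matrices
$T_1(s),T_2(s),T_3(s)$ with the following properties.
\begin{itemize}
\item[\bf N1] $\dot T_1=[T_2,T_3]$, $\dot T_2=[T_3,T_1]$ and
$\dot T_3=[T_1,T_2]$, where the dot is $d/ds$.
\item[\bf N2] The $T_i$ are analytic for $0<s<2$. At each end point
they have simple poles, whose residues define an irreducible
representation of $su(2)$ on $\mathbb{C}^n$.
\item[\bf N3] $T_i^\dagger=-T_i$, and in some orthonormal basis
$T_i(2-s)=T_i(s)^t$.
\end{itemize}
A gauge transformation is conjugation by a constant unitary matrix,
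that is, a change of orthonormal basis independent of $s$. We put
$$X=T_1+iT_2,\qquad P=2iT_3=P^\dagger ,$$
so that $T_1-iT_2=-X^\dagger$ and {\bf N1} reads
\begin{equation}\label{nahm}
\dot X=\tfrac12[P,X],\qquad \dot P=[X,X^\dagger].
\end{equation}
The spectral curve $\hC\subset T\mathbb{P}^1$, which is independent of
$s$, is given by
\begin{equation}\label{curve}
\det\left(\eta 1_n+X-P\zeta-X^\dagger\zeta^2\right)=0.
\end{equation}

Like \cite{braden11}, we work within the standard correspondence
\cite{nahm82,hitchin82,hitchin83}: gauge classes of charge $n$
monopoles are in bijection with gauge classes of Nahm data, each class
is determined by its spectral curve, and this curve, viewed as a set
of oriented lines in $\mathbb{R}^3$, rotates with the monopole.

A monopole of charge $n$ is \emph{cyclically symmetric} if it is
invariant, up to gauge, under rotation through $2\pi/n$ about an axis,
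which we take to be the $x_3$-axis. With $\omega=\exp(2\pi i/n)$ this
rotation acts on $T\mathbb{P}^1$ by
$\phi(\eta,\zeta)=(\omega\eta,\omega\zeta)$. By (\ref{curve}) the Nahm
data $(\omega X,P)$ have spectral curve $\phi(\hC)$. Cyclic symmetry
is therefore equivalent to $\phi(\hC)=\hC$, and also to the existence
of a constant unitary matrix $g$ with
\begin{equation}\label{sym}
gX(s)=\omega X(s)g,\qquad gP(s)=P(s)g\qquad(0<s<2).
\end{equation}

We need one consequence of {\bf N2}. Write $X=R/s+O(1)$ and
$P=-h/s+O(1)$ near $s=0$. The leading terms of (\ref{nahm}) are
$[h,R]=2R$ and $[R,R^\dagger]=h$. Thus $R$ is the raising operator of
the irreducible $n$-dimensional representation of $sl(2,\mathbb{C})$,
and so $R^{n-1}\ne0$. Since $(sX(s))^{n-1}\to R^{n-1}$ as $s\to0$,
\begin{equation}\label{nonzero}
X(s_0)^{n-1}\ne0\quad\text{for some }s_0\in(0,2).
\end{equation}

\section{The Sutcliffe Ansatz}

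Let $E_{i,j}$ denote the matrix units. We write the ansatz as
\begin{equation}\label{ansatz}
X=\sum_{j=1}^{n-1}e^{(q_j-q_{j+1})/2}E_{j,j+1}
+b\,e^{(q_n-q_1)/2}E_{n,1},\qquad P=\diag(p_1,\ldots,p_n),
\end{equation}
where the $q_j(s)$ are real, $p_j=\dot q_j$, and $b\in\mathbb{C}$ is a
constant to be normalized below. The first equation of (\ref{nahm})
then holds identically. Both $XX^\dagger$ and $X^\dagger X$ are
diagonal, and the second equation becomes
$\dot p_j=-\partial H/\partial q_j$ for the affine Toda Hamiltonian
\begin{equation}\label{toda}
H=\frac12\sum_{j=1}^np_j^2-\sum_{j=1}^{n-1}e^{q_j-q_{j+1}}
-|b|^2e^{q_n-q_1}.
\end{equation}
We now take any cyclically symmetric Nahm data and bring them to this
form.

\medskip\noindent{\bf The basis.}
Put $Y=X(s_0)$, with $s_0$ as in (\ref{nonzero}). The eigenvectors of
the unitary matrix $g$ span $\mathbb{C}^n$, so there is a vector $v$
with $gv=\mu v$ and $Y^{n-1}v\ne0$. Define
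$$v_j=\frac{Y^{n-j}v}{\|Y^{n-j}v\|},\qquad j=1,\ldots,n.$$
By (\ref{sym}) we have $gv_j=\mu\omega^{-j}v_j$. These $n$ eigenvalues
are distinct. Hence the $v_j$ form an orthonormal basis, and each
spans an eigenspace of $g$. By (\ref{sym}) again, for every $s$ the
matrix $P(s)$ preserves each eigenspace, while $X(s)$ multiplies the
eigenvalue by $\omega$. With indices modulo $n$ this says that
$$P(s)v_j=p_j(s)\,v_j,\qquad X(s)v_{j+1}=c_j(s)\,v_j .$$
The $p_j$ are real because $P$ is hermitian, and $c_j(s_0)>0$ for
$1\le j<n$ by the definition of the $v_j$.

\medskip\noindent{\bf The Toda variables.}
Choose real functions $q_j$ with $\dot q_j=p_j$, fixing the constants
of integration so that $q_j(s_0)-q_{j+1}(s_0)=2\log c_j(s_0)$ for
$1\le j<n$. The first equation of (\ref{nahm}) is
$\dot c_j=\frac12(p_j-p_{j+1})c_j$, so
$$c_j\,e^{-(q_j-q_{j+1})/2}$$
is constant. For $j<n$ its value is $1$, and for $j=n$ we call its
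value $b$. This is (\ref{ansatz}).

\medskip\noindent{\bf The constant $b$.}
It remains to compare with the usual normalization. If $b\ne0$, write
$b=\kappa^ne^{in\theta}$ with $\kappa>0$ and $\theta$ real. In the
basis $e^{ij\theta}v_j$, and with $\tilde q_j=q_j+2j\log\kappa$,
(\ref{ansatz}) becomes
\begin{equation}\label{scaled}
e^{-i\theta}X=\kappa\sum_{j\bmod n}
e^{(\tilde q_j-\tilde q_{j+1})/2}E_{j,j+1},\qquad
P=\diag(\dot{\tilde q}_1,\ldots,\dot{\tilde q}_n).
\end{equation}
The factor $e^{-i\theta}$ is a rotation about the axis, and $\kappa$
is the scale parameter in Sutcliffe's formulation
\cite[(3.9)]{sut96}. In terms of the variable $\kappa s$ and the
matrices $T_i/\kappa$, the rotated data are (\ref{ansatz}) with $b=1$,
which is the form displayed in \cite{braden11}. This proves Braden's
theorem.

\begin{theorem}\label{main}
The Nahm data of every cyclically symmetric $SU(2)$ monopole of charge
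$n$ are gauge equivalent to Sutcliffe's ansatz (\ref{ansatz}), where
$(q_j,p_j)$ is a real solution of the affine Toda system (\ref{toda}).
If $b\ne0$, a rotation about the axis and a further gauge
transformation give the form (\ref{scaled}), in which all $n$
couplings are equal.
\end{theorem}

The number $|b|=|\det X|$ is unchanged by gauge transformations and by
rotations about the axis. It therefore cannot be omitted from the
statement while the interval is fixed to be $(0,2)$; already for $n=2$
it varies with the monopole \cite[(3.29)]{sut96}. The value $b=0$
gives the open Toda chain. It is included in \cite[(3.9)]{sut96},
where the variables are the matrix entries themselves, and it occurs
exactly for monopoles invariant under all rotations about the axis.
Indeed, if $b=0$ then conjugation by
$\diag(e^{-i\alpha},\ldots,e^{-in\alpha})$ takes $(X,P)$ to
$(e^{i\alpha}X,P)$ for every real $\alpha$. Conversely such invariance
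gives $\det X=e^{in\alpha}\det X$ for every $\alpha$, so that $b=0$.

Finally, a centred monopole has $\Tr P=0$. Adding a common constant to
the $q_j$ then gives the centre of mass conditions
$\sum p_j=\sum q_j=0$.

\section{The direction of the flow}

In this section and the next we assume that $\hC$ is smooth, of genus
$(n-1)^2$, as in the treatment of Jacobians in \cite{braden11}. The
monomials $\eta^{n-r}\zeta^j$ in (\ref{curve}) have $0\le j\le2r$, and
invariance under $\phi$ requires $j\equiv r$ modulo $n$. The curve is
therefore
$$\eta^n+a_1\eta^{n-1}\zeta+\ldots+a_n\zeta^n+\beta\zeta^{2n}
+(-1)^n\bar\beta=0,\qquad \beta=\det(-X^\dagger),$$
and smoothness forces $\beta\ne0$. The nontrivial powers of $\phi$ fix
only the zero vectors over $\zeta=0,\infty$, which do not lie on the
curve. Hence $\pi:\hC\to\cC=\hC/\mathtt{C}_n$ is unbranched and $\cC$
has genus $n-1$. In the invariant coordinates $x=\eta/\zeta$ and
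$y=\beta\zeta^n-(-1)^n\bar\beta\zeta^{-n}$ it is the Toda curve
\cite{sut96,braden11}
$$y^2=(x^n+a_1x^{n-1}+\ldots+a_n)^2-4(-1)^n|\beta|^2 .$$
The $n$ points $\hat\infty_k$ over $\zeta=\infty$ form one orbit, with
image $\infty_+$. The $n$ points over $\zeta=0$ form another, with
image $\infty_-$.

The monopole flow is Hitchin's family of line bundles
$L^\lambda(n-2)$, where $L^\lambda$ has transition function
$\exp(-\lambda\eta/\zeta)$ for the cover of $\hC$ by
$\{\zeta\ne\infty\}$ and $\{\zeta\ne0\}$. These two sets are the
preimages of $\cC\setminus\{\infty_+\}$ and
$\cC\setminus\{\infty_-\}$, and the transition function is
$\exp(-\lambda x)$. The same formula therefore defines a line bundle
$\ell^\lambda$ on $\cC$, and
\begin{equation}\label{pull}
L^\lambda=\pi^*\ell^\lambda\qquad\text{for all }\lambda .
\end{equation}

To express this by periods, choose canonical homology bases on the two
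curves. Let $\hat\gamma$ be the differential of the second kind on
$\hC$ with zero $\hat{\mathfrak a}$-periods whose only poles are at
the $\hat\infty_k$, where it has the principal parts of
$-d(\eta/\zeta)$. The Ercolani-Sinha vector is
$\hU=\frac1{2\pi i}\oint_{\hat{\mathfrak b}}\hat\gamma$. Define $\bU$
on $\cC$ in the same way, using the principal part of $-dx$ at
$\infty_+$. Now $\exp(\lambda\int\hat\gamma)$ defines a nowhere
vanishing multivalued section of $L^\lambda$, with multipliers $1$
along $\hat{\mathfrak a}_j$ and $\exp(2\pi i\lambda\widehat U_j)$
along $\hat{\mathfrak b}_j$. So $L^\lambda$ is the point $-\lambda\hU$
of $\Jac(\hC)$, and likewise $\ell^\lambda$ is the point $-\lambda\bU$
of $\Jac(\cC)$. Write $\pi^*$ also for the linear lift of
$\pi^*:\Jac(\cC)\to\Jac(\hC)$. By (\ref{pull}), the vector
$\lambda(\hU-\pi^*\bU)$ lies in the period lattice for every
$\lambda$, and so vanishes. We have obtained the following result of
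\cite[\S4]{braden11}; see also \cite{hmr00}.

\begin{theorem}\label{direction}
The Ercolani-Sinha vector satisfies $\hU=\pi^*\bU$.
\end{theorem}

\section{The base point}

We now use Fay's homology bases for an unbranched cyclic cover
\cite[Chapter IV]{fay73}, in which $\phi$ permutes the pairs
$(\hat{\mathfrak a}_j,\hat{\mathfrak b}_j)$. Let $\hat\tau$ and $\tau$
be the period matrices. By Riemann's theorem there is a unique divisor
class $\hat\Delta$ of degree $n(n-2)$ on $\hC$ such that a class $D$
of this degree is effective exactly when
$\theta(D-\hat\Delta\,|\,\hat\tau)=0$; moreover $2\hat\Delta$ is
canonical. Let $\Delta$, of degree $n-2$, be the corresponding class
on $\cC$. The base point of the monopole flow and the vector of
Riemann constants of $\cC$ at $\infty_+$ are
$$\tK=(n-2)\sum_{k=1}^n\hat\infty_k-\hat\Delta,\qquad
\bK_{\infty_+}=(n-2)\infty_+-\Delta .$$

Since $\phi$ only permutes the pairs of cycles, it preserves the theta
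function, and hence by uniqueness the class $\hat\Delta$. Thus $\phi$
lifts to the line bundle of $\hat\Delta$. The $n$-th power of a lift
is a nonzero scalar, which we make $1$ by rescaling the lift. Then
$\mathtt{C}_n$ acts on the bundle and acts freely on the curve, so the
bundle descends: $\hat\Delta=\pi^*(\Delta+e)$ for some
$e\in\Jac(\cC)$. As $\pi$ is unbranched, both $2\hat\Delta$ and
$2\pi^*\Delta$ are canonical, so $2\pi^*e=0$. Together with
$\sum_k\hat\infty_k=\pi^*\infty_+$ and Theorem \ref{direction} this
gives the result of \cite[\S5]{braden11}.

\begin{theorem}\label{base}
There is a point $e\in\Jac(\cC)$ such that $\pi^*e$ is a half-period
and $\tK=\pi^*(\bK_{\infty_+}-e)$. Consequently, for all $\lambda$,
$$\lambda\hU-\tK=\pi^*\left(\lambda\bU-\bK_{\infty_+}+e\right).$$
\end{theorem}

The passage to theta functions is the same as in \cite[\S6]{braden11}.
The theorem of Accola and Fay \cite{acc71,fay73} states that in these
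bases there is a constant $c\ne0$ with
$$\theta(\pi^*\boldsymbol z\,|\,\hat\tau)=c\prod_{k=0}^{n-1}
\theta(\boldsymbol z+\boldsymbol\epsilon_k\,|\,\tau),\qquad
\boldsymbol\epsilon_k=\left(\frac{2k-n+1}{2n},0,\ldots,0\right),$$
for all $\boldsymbol z\in\mathbb{C}^{n-1}$. By Theorem \ref{base} it
applies along the whole monopole flow.

\section{Discussion}

The reduction in section 3 used only (\ref{sym}), (\ref{nonzero}), the
spectral theorem for a unitary matrix and a scalar linear differential
equation. Conversely, the ansatz (\ref{ansatz}) satisfies (\ref{sym})
with $g=\diag(\omega^{-1},\ldots,\omega^{-n})$, and it has
$X^{n-1}\ne0$. Thus an antihermitian solution of Nahm's equations on
any interval is gauge equivalent to (\ref{ansatz}) if and only if it
has the symmetry (\ref{sym}) and $X^{n-1}$ is nonzero at one point. A
single pole with irreducible residues is enough for the last
condition, so the argument also covers the Nahm data for $SU(n+1)$
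monopoles with minimal symmetry breaking mentioned in \cite{sut96}.
When $\det X\ne0$ no boundary condition is needed at all.

Like the original theorem, Theorem \ref{main} does not say which Toda
solutions have the two poles required by {\bf N2}. That question
involves the transcendental constraints on the curve, which are
studied for charge $3$ in \cite{bde10}.

\end{document}
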